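\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{The ordered Ramsey number of matchings versus triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For a graph $H$ with linearly ordered vertices, let $r_<(H,K_3)$ be the least $N$ such that every red/blue colouring of the complete graph on $\{1,\dots,N\}$ contains a red order-preserving copy of $H$ or a blue triangle. Conlon, Fox, Lee and Sudakov asked whether there is an $\eps>0$ such that $r_<(M,K_3)=O(n^{2-\eps})$ for every ordered matching $M$ on $n$ vertices. We prove that there is. The bound holds for all ordered graphs with at most $n$ vertices and at most $n$ edges, and it has an analogue for any number of colours.
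\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{ordered graph} is a graph with a linear order on its vertex set. Throughout, $K_N$ has vertex set $[N]=\{1,\dots,N\}$, and copies of ordered graphs are required to preserve the order. The \emph{ordered Ramsey number} $r_<(H,F)$ is the least $N$ for which every red/blue colouring of $E(K_N)$ contains a red copy of $H$ or a blue copy of $F$. The systematic study of these numbers began with the work of Conlon, Fox, Lee and Sudakov~\cite{CFLS} and of Balko, Cibulka, Kr\'al and Kyn\v{c}l~\cite{BCKK}. Balko's survey~\cite{Balko} gives an account of the area.

A basic off-diagonal case is that of a sparse graph against a triangle. Without the order it is well understood: Sidorenko~\cite{Sid} and Goddard and Kleitman~\cite{GK} showed that $r(H,K_3)\leq 2n+1$ whenever $H$ has $n$ edges and no isolated vertices. With the order, even matchings behave differently. Conlon, Fox, Lee and Sudakov~\cite{CFLS} found ordered matchings $M$ on $n$ vertices with
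\begin{equation*}
  r_<(M,K_3)=\Omega\big((n/\log n)^{4/3}\big).
\end{equation*}
In the other direction, the theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} gives
\begin{equation}\label{eq:trivial}
  r_<(M,K_3)\leq r(K_n,K_3)=O(n^2/\log n).
\end{equation}
This estimate ignores the sparsity of $M$, and Kim~\cite{Kim} showed that it is sharp for $K_n$. Conlon, Fox, Lee and Sudakov asked whether there is an $\eps>0$ such that $r_<(M,K_3)=O(n^{2-\eps})$ for every ordered matching $M$ on $n$ vertices (see also~\cite[Section~2.3]{Balko}).

The answer is known to be positive for some classes of matchings. Rohatgi~\cite{Roh} obtained the bound $n^{1+o(1)}$ for matchings without crossing edges. He also obtained $O(n^{24/13})$ for almost all matchings whose edges join the first half of the vertex set to the second half, and Balko and Poljak lowered this exponent.

\begin{thm}[\cite{BP}]\label{thm:BP}
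  Let $\pi$ be a uniformly random permutation of $[n]$, and let $M$ be the ordered matching on $[2n]$ with edges $\{i,n+\pi(i)\}$, $i\in[n]$. With probability tending to $1$,
  \begin{equation*}
    r_<(M,K_3)=O(n^{7/4}).
  \end{equation*}
\end{thm}

To our knowledge, \eqref{eq:trivial} has remained the best bound valid for all ordered matchings.

There is also a multicolour version of the problem, due to Balko and Grinerov\'a (see~\cite[Section~2.6]{Balko}). Write $r_<(H,K_3;s)$ for the least $N$ such that every colouring of $E(K_N)$ with red and $s$ further colours contains a red copy of $H$ or a monochromatic triangle in one of the further colours. By a theorem of Alon and R\"odl~\cite{AR}, we have $r_<(K_n,K_3;s)=n^{s+1+o(1)}$, and the known upper bound for matchings has the same exponent. Our main result lowers the exponent for every $s$ and for all sparse ordered graphs.

\begin{thm}\label{thm:main}
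  There is an absolute constant $\eps>0$ with the following property. For every integer $s\geq1$ and every ordered graph $H$ with at most $n$ vertices and at most $n$ edges,
  \begin{equation*}
    r_<(H,K_3;s)=O_s\big(n^{s+1-\eps s}\big).
  \end{equation*}
\end{thm}

The case $s=1$ answers the question of Conlon, Fox, Lee and Sudakov.

\begin{cor}
  There is an $\eps>0$ such that every ordered matching $M$ on $n$ vertices satisfies
  \begin{equation*}
    r_<(M,K_3)=O(n^{2-\eps}).
  \end{equation*}
\end{cor}

Our proof gives $\eps=2^{-76}$, a value we have not tried to optimise.

The plan of the proof resembles one in the work of Han, Jenssen, Kohayakawa, Mota and Roberts~\cite{HJKMR} on size-Ramsey numbers of powers of paths. They work with a blow-up whose parts are monochromatic cliques, and use the Local Lemma to pass to a nested blow-up of the same kind in which the colouring is simpler. The target graph is embedded only when this process has ended. In~\cite{HJKMR} each step removes a colour. Here each step halves a \emph{load}, which measures how many edges of $H$ at a given part are in danger of not being red. The new ingredient is the definition of the load. It is a concave function of the densities between the parts, and this allows every part to find a scale at which it can be subdivided cheaply.

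Section~\ref{sec:prelim} collects some inequalities and a rounding lemma, and Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

For subsets $A$ and $B$ of an ordered set, $A<B$ means that every element of $A$ precedes every element of $B$. In a red/blue colouring of $E(K_N)$, the \emph{blue density} between disjoint non-empty sets $A$ and $B$ is
\begin{equation*}
  d(A,B):=\frac{|\{(a,b)\in A\times B\colon ab\text{ is blue}\}|}{|A||B|}.
\end{equation*}
If $A'\subseteq A$ and $B'\subseteq B$ satisfy $|A'|\geq|A|/t$ and $|B'|\geq|B|/t$, then
\begin{equation}\label{eq:subsets}
  d(A',B')\leq t^2d(A,B).
\end{equation}
For disjoint sets $U,W$ of vertices of the graph to be embedded, $e(U,W)$ is the number of its edges between $U$ and $W$.

We begin with three elementary facts.

\begin{prop}\label{prop:clique}
  For all integers $b\geq1$ and $s\geq0$ we have $r_<(K_b,K_3;s)\leq s!\,b^{s+1}$.
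\end{prop}

\begin{proof}
  This is clear for $s=0$. For $s\geq1$, suppose that a colouring on $s!\,b^{s+1}$ vertices has no red $K_b$ and no monochromatic triangle in another colour. The neighbourhood of a vertex in a colour other than red spans no edge of that colour, so by induction it has fewer than $(s-1)!\,b^s$ vertices. Each vertex therefore lies in fewer than $s!\,b^s$ non-red edges, and a red $K_b$ can be chosen greedily, a contradiction.
\end{proof}

\begin{prop}\label{prop:split}
  Suppose that the elements of a finite ordered set have weights in $[0,t]$, with total weight $T$. For every integer $k\geq1$, the set can be partitioned into $k$ consecutive intervals, possibly empty, each of weight at most $T/k+t$.
\end{prop}

\begin{proof}
  Remove the shortest initial segment of weight at least $T/k$, or everything if there is no such segment. After this has been done $k-1$ times, the remaining weight is at most $T/k$.
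\end{proof}

\begin{prop}\label{prop:CS}
  For non-negative reals $x_1,\dots,x_k$ and $y_1,\dots,y_k$,
  \begin{equation*}
    \sum_j(x_jy_j)^{3/4}\leq\Big(\sum_jx_j\cdot\sum_jy_j\Big)^{3/4}.
  \end{equation*}
\end{prop}

\begin{proof}
  The left-hand side is at most $\big(\sum_j\sqrt{x_jy_j}\big)^{3/2}$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

The next inequality says that one of several numbers can be much larger than their mean only if there is a substantial loss in Jensen's inequality.

\begin{prop}\label{prop:jensen}
  Let $x_1,\dots,x_k$ be non-negative reals with mean $x$. Then
  \begin{equation*}
    \max_jx_j^{3/4}\leq8x^{3/4}+2k\Big(x^{3/4}-\frac1k\sum_jx_j^{3/4}\Big).
  \end{equation*}
\end{prop}

\begin{proof}
  The case $x=0$ is trivial, so by scaling we may take $x=1$. Let $g(y)=(1+3y)/4-y^{3/4}$, which is non-negative for $y\geq0$ by concavity. If $y\leq16$, then $y^{3/4}\leq8$. If $y\geq16$, then $y\geq2y^{3/4}$, and hence $g(y)\geq y^{3/4}/2$. Thus $y^{3/4}\leq8+2g(y)$ for all $y\geq0$, and
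  \begin{equation*}
    \max_jx_j^{3/4}\leq8+2\sum_jg(x_j)=8+2\Big(k-\sum_jx_j^{3/4}\Big).\qedhere
  \end{equation*}
\end{proof}

We use the Lov\'asz Local Lemma in the following form.

\begin{thm}[Local Lemma]\label{thm:LLL}
  Let $X_1,\dots,X_m$ be independent random variables. Consider a finite family of events, each event $E$ being determined by the variables $X_i$ with $i$ in a non-empty set $I(E)\subseteq[m]$. If
  \begin{equation}\label{eq:LLL}
    \sum_{E\colon i\in I(E)}2^{|I(E)|}\,\PP(E)\leq\frac12\qquad\text{for every }i\in[m],
  \end{equation}
  then with positive probability none of the events occurs.
\end{thm}

Indeed, put $z_E=2^{|I(E)|}\PP(E)$. By~\eqref{eq:LLL}, the product of $1-z_F$ over all events $F$ with $I(F)\cap I(E)\neq\varnothing$ is at least $2^{-|I(E)|}$. So $\PP(E)$ is at most $z_E$ times this product, which is the hypothesis of the general Local Lemma~\cite[Lemma~5.1.1]{AS}.

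Our last tool turns bounds on expectations into bounds that hold simultaneously. It is essential that the loss does not depend on the number of variables. The lemma is in the spirit of the rounding theorems of Beck and Fiala~\cite{BF} and of Harris and Srinivasan~\cite{HS}, and we include a proof.

\begin{lem}\label{lem:round}
  Let $X_1,\dots,X_m$ be independent random variables, each taking finitely many values. For $i\neq j$, let $h_{ij}=h_{ji}\geq0$ be a random variable determined by $X_i$ and $X_j$. If $\sum_{j\neq i}\EE h_{ij}\leq1$ for every $i$, then there is an outcome in which $\sum_{j\neq i}h_{ij}\leq704$ for every $i$.
\end{lem}

\begin{proof}
  For an integer $k\geq0$, say that the pair $ij$ has \emph{type $k$} if $16\cdot2^{-k}<h_{ij}\leq32\cdot2^{-k}$. Only finitely many types can occur, and we ignore the others. By Markov's inequality,
  \begin{equation}\label{eq:types}
    \sum_{j\neq i}\PP(ij\text{ has type }k)\leq2^k/16\qquad\text{for all $i$ and $k$}.
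  \end{equation}
  For each value $x$ of $X_i$, put
  \begin{equation*}
    p_{ijk}(x)=\PP(ij\text{ has type }k\mid X_i=x),\quad
    \nu_{ik}(x)=\sum_{j\neq i}p_{ijk}(x),\quad
    t_{ik}(x)=\lceil12\nu_{ik}(x)\rceil+2k+2.
  \end{equation*}
  We apply Theorem~\ref{thm:LLL} to the following events.
  \begin{enumerate}[label=(\alph*)]
  \item For each $i$, the event that $\sum_{j\neq i}\EE(h_{ij}\mid X_i)>16$.
  \item For each pair $ij$, the event that $h_{ij}>32$.
  \item For each $i$, $k$ and $x$, and each set $S\subseteq[m]\setminus\{i\}$ of size $t_{ik}(x)+1$, the event that $X_i=x$ and $ij$ has type $k$ for all $j\in S$. We call $i$ the \emph{centre} and the members of $S$ the \emph{leaves}.
  \end{enumerate}
  By Markov's inequality, the events in (a) contribute at most $2/16$ to each sum in~\eqref{eq:LLL}, and those in (b) contribute at most $4/32$.

  For (c), fix $i$, $k$ and $x$, and write $\nu=\nu_{ik}(x)$ and $t=t_{ik}(x)$. The event corresponding to $S$ involves $t+2$ variables and has probability $\PP(X_i=x)\prod_{j\in S}p_{ijk}(x)$. Since $t\geq12\nu$, we have $(2\nu)^t/t!\leq(2\mathrm{e}\nu/t)^t\leq2^{-t}\leq4^{-k-1}$. So the sets $S$ containing a given index $j$ contribute at most
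  \begin{equation*}
    2^{t+2}\,\PP(X_i=x)\,p_{ijk}(x)\frac{\nu^t}{t!}\leq4^{-k}\,\PP(X_i=x)\,p_{ijk}(x).
  \end{equation*}
  Summing over $x$, we find that the events of type $k$ with centre $i$ that have $j$ as a leaf contribute at most $4^{-k}\PP(ij\text{ has type }k)$. By~\eqref{eq:types}, the events with a given centre contribute at most $\sum_k2^{-k}/16=1/8$ in total, and so do the events with a given leaf. Hence~\eqref{eq:LLL} holds.

  Take an outcome in which none of the events occurs. Fix $i$ and let $x$ be the value of $X_i$. Every pair $ij$ with $h_{ij}>0$ has a type, and at most $t_{ik}(x)$ of these pairs have type $k$. Moreover,
  \begin{equation*}
    \sum_k16\cdot2^{-k}\nu_{ik}(x)\leq\sum_{j\neq i}\EE(h_{ij}\mid X_i=x)\leq16.
  \end{equation*}
  It follows that
  \begin{equation*}
    \sum_{j\neq i}h_{ij}\leq\sum_{k\geq0}32\cdot2^{-k}\big(12\nu_{ik}(x)+2k+3\big)\leq384+320=704.\qedhere
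  \end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Definitions and proof strategy}

We fix the constants
\begin{equation}\label{eq:constants}
  \lambda=2^{32},\qquad J=\lambda^2,\qquad Q=\lambda^J\qquad\text{and}\qquad\eps=\frac1{128\log_2Q}=2^{-76}.
\end{equation}
Theorem~\ref{thm:main} is a consequence of the following statement about two colours.

\begin{prop}\label{prop:embed}
  Let $n$ be sufficiently large, and suppose that $E(K_N)$ is coloured red and blue so that
  \begin{enumerate}[label=\upshape(C\arabic*)]
  \item every vertex lies in at most $n^{\eps-1}N$ blue edges, and\label{C1}
  \item every set of at least $N/n^{0.21}$ vertices contains a red clique on at least $n^{0.86}$ vertices.\label{C2}
  \end{enumerate}
  Then there is a red copy of every ordered graph with at most $n$ vertices and at most $n$ edges.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
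  We may assume that $n$ is large. Put $k=\lceil n^{1-\eps}\rceil$ and $N_s=s!\,nk^s$. We show by induction on $s$ that $r_<(H,K_3;s)\leq N_s$, the case $s=0$ being trivial.

  Let $s\geq1$, and suppose that a colouring of $E(K_{N_s})$ has no red $H$ and no monochromatic triangle in any of the other $s$ colours. The neighbourhood of a vertex in one of these $s$ colours spans no edge of that colour, so it has fewer than $N_{s-1}$ vertices. Now call all non-red edges blue. Every vertex lies in at most $sN_{s-1}=N_s/k$ blue edges, which gives~\ref{C1}.

  Let $b=\lceil n^{0.86}\rceil$. Since $b\leq k$ and $b^2\leq n^{0.79}k$, we have $s!\,b^{s+1}\leq N_s/n^{0.21}$, and so Proposition~\ref{prop:clique} gives~\ref{C2}. By Proposition~\ref{prop:embed} there is a red copy of $H$, a contradiction.
\end{proof}

Under~\ref{C1}, a randomly placed copy of $H$ may be expected to have about $n^\eps$ blue edges, and our task is to bring this number down to zero. We decide on the positions of the vertices gradually, recording the decisions made so far in the following structure.

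\begin{defn}[Frames]
  Let $H$ be an ordered graph, and let $E(K_N)$ be coloured red and blue. A \emph{frame} for $H$ consists of a partition of $V(H)$ into consecutive intervals $W_1,\dots,W_m$, possibly empty, together with red cliques $A_1<\dots<A_m$ in $K_N$.
\end{defn}

The interval $W_i$ is to be embedded into $A_i$. Edges inside $W_i$ will then be red automatically, so only the edges between different intervals need attention.

\begin{defn}\label{def:P}
  For positive reals $w$, $L$, $\sigma$ and $\mu$, a frame belongs to the class $\cP(w,L,\sigma,\mu)$ if the following hold for every $i$.
  \begin{enumerate}[label=\upshape(\roman*)]
  \item $|W_i|\leq w$.\label{P1}
  \item $|A_i|$ is a power of $\lambda$, and $|A_i|\geq L$.\label{P2}
  \item $\sum_{j\neq i}d(A_i,A_j)\leq\sigma$.\label{P3}
  \item $\sum_{j\neq i}\big(e(W_i,W_j)\,d(A_i,A_j)\big)^{3/4}\leq\mu$.\label{P4}
  \end{enumerate}
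  The sum in~\ref{P4} is the \emph{load} of the part $(W_i,A_i)$.
\end{defn}

The next lemma provides the cliques of our first frame. It also sets aside a set $Z$ to receive the vertices of large degree.

\begin{lem}\label{lem:exist}
  Under the hypotheses of Proposition~\ref{prop:embed}, let $m=\lceil n^{0.2}\rceil$ and $\ell=\lceil n^{0.7}\rceil$. There are red cliques $A_1<\dots<A_m$, with union $A$, and a set $Z$ disjoint from $A$ such that
  \begin{enumerate}[label=\upshape(\alph*)]
  \item each $|A_i|$ is a power of $\lambda$ and is at least $n^{0.84}$;\label{Ea}
  \item $\sum_{j\neq i}d(A_i,A_j)\leq n^{2\eps-0.8}/9$ for every $i$;\label{Eb}
  \item all edges inside $Z$ and all edges between $Z$ and $A$ are red;\label{Ec}
  \item for any $2\ell+1$ vertices of $A$, some vertex of $Z$ lies between the first and the last of them.\label{Ed}
  \end{enumerate}
\end{lem}

\begin{proof}
  Put $p=n^{\eps-1}$, $q=\lceil n^{0.15}\rceil$ and $a=q\ell$. By~\ref{C2}, every set of at least $N/(8m)$ vertices contains a red $K_a$, and in particular $N\geq8m$. Take $2m$ disjoint intervals of $[N]$, each of size $\lfloor N/(2m)\rfloor\geq3N/(8m)$, and in each choose a maximal family of disjoint red copies of $K_a$. The family in the $i$th interval covers a set $U_i$ of at least $N/(4m)$ vertices.

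  Choose a clique $C_i$ from the $i$th family uniformly at random, independently for different $i$. By~\ref{C1},
  \begin{equation*}
    \EE\sum_{j\neq i}d(C_i,C_j)=\sum_{j\neq i}d(U_i,U_j)\leq\frac{|U_i|\,pN}{|U_i|\,N/(4m)}=4mp.
  \end{equation*}
  So there is an outcome in which at least $m$ of these $2m$ sums are at most $8mp$. Keeping $m$ such cliques and relabelling, we obtain $C_1<\dots<C_m$ with
  \begin{equation}\label{eq:Csum}
    \sum_{j\neq i}d(C_i,C_j)\leq8mp\leq9n^{\eps-0.8}\qquad\text{for every }i.
  \end{equation}

  Divide each $C_i$ into $q$ consecutive segments of size $\ell$. Form $Z$ by choosing one vertex from each segment, uniformly and independently. By~\eqref{eq:Csum}, the expected number of blue edges inside $Z$ is at most $9mq^2n^{\eps-0.8}=o(1)$. The expected number of vertices of $C_i$ with a blue neighbour in $Z$ is at most $9aqn^{\eps-0.8}$. The probability that this number exceeds $a/4$ for some $i$ is thus at most $36mqn^{\eps-0.8}=o(1)$. Fix a red clique $Z$ for which this happens for no $i$.

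  At least $a-q-a/4\geq a/2$ vertices of $C_i$ lie outside $Z$ and have no blue neighbour in $Z$. Among them choose a set $A_i$ whose size is a power of $\lambda$ and is at least $a/(2\lambda)$. Then~\ref{Ea} and~\ref{Ec} hold. Property~\ref{Eb} follows from~\eqref{eq:subsets} and~\eqref{eq:Csum}, since $36\lambda^2\leq n^\eps/9$ for large $n$. Finally, any $2\ell+1$ vertices of $A$ meet at least three segments, and the vertex of $Z$ in the middle one of three such segments is as required in~\ref{Ed}.
\end{proof}

The main lemma halves all the loads, at the cost of constant factors in $L$ and $\sigma$.

\begin{lem}[Induction Step]\label{lem:step}
  Let $H$ be an ordered graph of maximum degree at most $\Delta$, and suppose that
  \begin{equation}\label{eq:stepcond}
    L\geq Q\qquad\text{and}\qquad(\Delta Q^2\sigma)^{3/4}\leq\mu/\lambda.
  \end{equation}
  If $H$ has a frame in $\cP(w,L,\sigma,\mu)$, then it has a frame in $\cP(w,L/Q,Q^3\sigma,\mu/2)$.
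\end{lem}

Once the loads are small, the graph can be embedded.

\begin{lem}[Base Case]\label{lem:base}
  If $H$ has a frame in $\cP(w,L,\sigma,\mu)$ with $L\geq2w\geq2$ and $\mu\leq1/32$, then there is a red copy of $H$ inside the union of the cliques of that frame.
\end{lem}

The proof of Lemma~\ref{lem:step} shows that each new clique is contained in an old one. With this in hand we can derive Proposition~\ref{prop:embed}.

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
  Let $H$ have at most $n$ vertices and at most $n$ edges, and take $m$, $\ell$, $A_1,\dots,A_m$, $A$ and $Z$ from Lemma~\ref{lem:exist}. Call a vertex of $H$ \emph{large} if its degree exceeds $\Delta:=n^{0.7}$. There are at most $2n^{0.3}$ large vertices. Obtain $H'$ from $H$ by deleting each large vertex and inserting $2\ell+1$ consecutive isolated vertices in its place. Then $H'$ has at most $6n$ vertices, at most $n$ edges and maximum degree at most $\Delta$.

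  It is enough to find a red copy of $H'$ inside $A$. Given such a copy, by~\ref{Ed} we can send each large vertex to a vertex of $Z$ lying between the images of the first and last of the vertices that replaced it. Together with the images of the other vertices of $H$, this is an order-preserving copy of $H$, and it is red by~\ref{Ec}.

  Give each vertex $v$ of $H'$ the weight $1+\deg(v)$, so that the total weight is at most $8n$. By Proposition~\ref{prop:split}, we can partition $V(H')$ into consecutive intervals $W_1,\dots,W_m$, each of weight at most $w:=9n^{0.8}$. Put $\sigma_0=n^{2\eps-0.8}/9$. By Proposition~\ref{prop:CS} and~\ref{Eb}, the load of $(W_i,A_i)$ is at most $(w\sigma_0)^{3/4}\leq n^{2\eps}$. Hence $H'$ has a frame in $\cP(w,n^{0.84},\sigma_0,n^{2\eps})$.

  Let $r=\lceil\log_2(32n^{2\eps})\rceil$. For large $n$ we have $r\leq3\eps\log_2n$, so $Q^r\leq n^{0.03}$ by~\eqref{eq:constants}. We claim that for $0\leq k\leq r$ the graph $H'$ has a frame in
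  \begin{equation*}
    \cP\big(w,\;n^{0.84}Q^{-k},\;Q^{3k}\sigma_0,\;2^{-k}n^{2\eps}\big)
  \end{equation*}
  whose cliques lie in $A$. We have just proved this for $k=0$. For $k<r$ we have
  \begin{equation*}
    n^{0.84}Q^{-k}\geq n^{0.81},\qquad\Delta Q^2\cdot Q^{3k}\sigma_0\leq\Delta Q^{3r}\sigma_0\leq n^{2\eps-0.01}\qquad\text{and}\qquad2^{-k}n^{2\eps}>\frac1{32}.
  \end{equation*}
  Thus~\eqref{eq:stepcond} holds for large $n$, and Lemma~\ref{lem:step} takes us from $k$ to $k+1$.

  For $k=r$, all loads are at most $1/32$ and all cliques have at least $n^{0.81}\geq2w$ vertices. Lemma~\ref{lem:base} now gives a red copy of $H'$ inside $A$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:step} and~\ref{lem:base}}

We deal with the base case first.

\begin{proof}[Proof of Lemma~\ref{lem:base}]
  Each $|A_i|$ is a power of $\lambda$ greater than $1$, and so it is even. Choose $X_i\in\{0,\dots,|A_i|/2-1\}$ uniformly and independently, and send the $k$th vertex of $W_i$ to the $(X_i+k)$th vertex of $A_i$. As $|W_i|\leq|A_i|/2$, this defines an order-preserving injection. A given vertex of $W_i$ is sent to a given vertex of $A_i$ with probability at most $2/|A_i|$.

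  For $i\neq j$, let $E_{ij}$ be the event that some edge between $W_i$ and $W_j$ is sent to a blue edge. This event is determined by $X_i$ and $X_j$. By~\ref{P4} we have $e(W_i,W_j)\,d(A_i,A_j)\leq1$, and therefore
  \begin{equation*}
    \PP(E_{ij})\leq4\,e(W_i,W_j)\,d(A_i,A_j)\leq4\big(e(W_i,W_j)\,d(A_i,A_j)\big)^{3/4}.
  \end{equation*}
  Hence $\sum_{j\neq i}4\PP(E_{ij})\leq16\mu\leq1/2$ for every $i$. By Theorem~\ref{thm:LLL}, there is an outcome in which no $E_{ij}$ occurs. Since the $A_i$ are red cliques, the resulting copy of $H$ is red.
\end{proof}

Before proving Lemma~\ref{lem:step}, we describe the idea. We would like to cut each $W_i$ into $\lambda$ intervals that share its load evenly, and to assign them to $\lambda$ consecutive pieces of $A_i$. If the densities did not change, this would reduce the loads by a factor of about $\sqrt\lambda$. Here we use that the exponent $3/4$ is greater than $1/2$.

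The difficulty is that the order dictates which piece each interval receives, and the blue edges may be concentrated between exactly the pairs of pieces that we need. We therefore first shrink each $A_i$ to a random block at a random scale. As the exponent is less than $1$, every scale at which the blue edges concentrate lowers the expected value of $d^{3/4}$, so there is little concentration at a typical scale. This is an instance of the energy argument behind Szemer\'edi's regularity lemma~\cite{Sz}. Lemma~\ref{lem:round} then lets us choose good blocks for all parts at once, and the intervals are cut only after the blocks have been chosen.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
  Let $(W_i,A_i)_{i\in[m]}$ be a frame in $\cP(w,L,\sigma,\mu)$, and write $e_{ij}=e(W_i,W_j)$.

  Each $|A_i|$ is a power of $\lambda$ and is at least $Q=\lambda^J$. So for $0\leq a\leq J$ we can divide $A_i$ into $\lambda^a$ consecutive sets of equal size, which we call its \emph{blocks of depth $a$}. A block of depth $a<J$ is the union of $\lambda$ blocks of depth $a+1$, its \emph{children}. For blocks $B\subseteq A_i$ and $B'\subseteq A_j$ of depths less than $J$, where $i\neq j$, define
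  \begin{equation*}
    d^*(B,B')=\max\big\{d(C,C')\colon C\text{ is a child of }B\text{ and }C'\text{ is a child of }B'\big\}.
  \end{equation*}
  Every block of $A_i$ has at least $|A_i|/Q$ vertices, so~\eqref{eq:subsets} gives
  \begin{equation}\label{eq:crude}
    d^*(B,B')\leq Q^2d(A_i,A_j).
  \end{equation}

  On average, the factor $Q^2$ can be replaced by a constant much smaller than $\sqrt\lambda$. Independently for each $i$, choose a depth in $\{0,\dots,J-1\}$ uniformly at random, and then a uniformly random block $B_i\subseteq A_i$ of that depth.

  \begin{claim}\label{cl:scale}
    For all $i\neq j$ we have $\EE\big[d^*(B_i,B_j)^{3/4}\big]\leq12\,d(A_i,A_j)^{3/4}$.
  \end{claim}

  \begin{proof}
    For $0\leq a,b\leq J$, let $\varphi(a,b)$ be the average of $d(B,B')^{3/4}$ over all blocks $B\subseteq A_i$ of depth $a$ and $B'\subseteq A_j$ of depth $b$. The corresponding average of $d(B,B')$ equals $d(A_i,A_j)$, so by concavity
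    \begin{equation*}
      0\leq\varphi(a,b)\leq\varphi(0,0)=d(A_i,A_j)^{3/4}.
    \end{equation*}
    The density $d(B,B')$ is the mean of the $\lambda^2$ densities between a child of $B$ and a child of $B'$. Apply Proposition~\ref{prop:jensen} to these $\lambda^2$ numbers and average over $B$ and $B'$. This shows that, given that $B_i$ and $B_j$ have depths $a$ and $b$, the expectation of $d^*(B_i,B_j)^{3/4}$ is at most
    \begin{equation*}
      8\varphi(a,b)+2\lambda^2\big(\varphi(a,b)-\varphi(a+1,b+1)\big).
    \end{equation*}
    The pairs $(a,b)\in\{0,\dots,J-1\}^2$ lie on $2J-1$ diagonals, on each of which $a-b$ is constant. Along a diagonal, the differences $\varphi(a,b)-\varphi(a+1,b+1)$ telescope to at most $\varphi(0,0)$. Since $J=\lambda^2$, we conclude that
    \begin{equation*}
      \EE\big[d^*(B_i,B_j)^{3/4}\big]\leq\Big(8+2\lambda^2\cdot\frac{2J}{J^2}\Big)\varphi(0,0)=12\,\varphi(0,0).\qedhere
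    \end{equation*}
  \end{proof}

  Put $d^*_{ij}=d^*(B_i,B_j)$ and $c_{ij}=(e_{ij}d^*_{ij})^{3/4}$. By Claim~\ref{cl:scale} and~\ref{P4}, we have $\sum_{j\neq i}\EE c_{ij}\leq12\mu$ for every $i$. Lemma~\ref{lem:round}, applied with $X_i=B_i$ and $h_{ij}=c_{ij}/(12\mu)$, allows us to fix the blocks $B_1,\dots,B_m$ so that
  \begin{equation}\label{eq:T}
    \sum_{j\neq i}c_{ij}\leq T:=704\cdot12\mu=8448\mu\qquad\text{for every }i.
  \end{equation}

  Next we cut the intervals. Let $\Gamma_i=\{j\neq i\colon e_{ij}>0\}$, and for $U\subseteq W_i$ define
  \begin{equation*}
    \omega(U)=\sum_{j\in\Gamma_i}c_{ij}\frac{e(U,W_j)}{e_{ij}}.
  \end{equation*}
  This is an additive weight on $W_i$, and $\omega(W_i)\leq T$ by~\eqref{eq:T}.

  \begin{claim}\label{cl:cut}
    Each $W_i$ can be partitioned into consecutive intervals $W_{i,1},\dots,W_{i,\lambda}$ with $\omega(W_{i,k})\leq2T/\lambda$ for every $k$.
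  \end{claim}

  \begin{proof}
    Let $v\in W_i$. For $j\in\Gamma_i$, the ratio $e(\{v\},W_j)/e_{ij}$ lies in $[0,1]$, so raising it to the power $3/4$ does not decrease it. Using this, and then Proposition~\ref{prop:CS}, \eqref{eq:crude}, \ref{P3} and~\eqref{eq:stepcond}, we get
    \begin{equation*}
      \omega(\{v\})\leq\sum_{j\in\Gamma_i}\big(e(\{v\},W_j)\,d^*_{ij}\big)^{3/4}\leq(\Delta Q^2\sigma)^{3/4}\leq\frac{\mu}{\lambda}\leq\frac T\lambda.
    \end{equation*}
    The claim now follows from Proposition~\ref{prop:split}.
  \end{proof}

  Let $A_{i,1}<\dots<A_{i,\lambda}$ be the children of $B_i$. The pairs $(W_{i,k},A_{i,k})$, listed in lexicographic order of $(i,k)$, form a frame for $H$, and $A_{i,k}\subseteq A_i$.

  \begin{claim}\label{cl:new}
    This frame belongs to $\cP(w,L/Q,Q^3\sigma,\mu/2)$.
  \end{claim}

  \begin{proof}
    Conditions~\ref{P1} and~\ref{P2} are immediate. Since $A_i$ is a red clique, we have $d(A_{i,k},A_{i,k'})=0$ for $k\neq k'$. For $j\neq i$ we have $d(A_{i,k},A_{j,k'})\leq d^*_{ij}$. By~\eqref{eq:crude}, the sum in~\ref{P3} is therefore at most $\lambda Q^2\sigma\leq Q^3\sigma$ for every new part.

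    To check~\ref{P4}, fix $i$ and $k$. Write $U=W_{i,k}$, and let $\alpha_j=e(U,W_j)/e_{ij}$ for $j\in\Gamma_i$. By concavity,
    \begin{equation*}
      \sum_{k'=1}^{\lambda}e(U,W_{j,k'})^{3/4}\leq\lambda^{1/4}e(U,W_j)^{3/4}=\lambda^{1/4}(\alpha_je_{ij})^{3/4}.
    \end{equation*}
    So the load of $(U,A_{i,k})$ is at most $\lambda^{1/4}\sum_{j\in\Gamma_i}c_{ij}\alpha_j^{3/4}$. Note that $\sum_{j\in\Gamma_i}c_{ij}\alpha_j=\omega(U)$. By H\"older's inequality, \eqref{eq:T} and Claim~\ref{cl:cut}, the load is at most
    \begin{equation*}
      \lambda^{1/4}\Big(\sum_{j\in\Gamma_i}c_{ij}\Big)^{1/4}\omega(U)^{3/4}
      \leq\lambda^{1/4}T^{1/4}\Big(\frac{2T}{\lambda}\Big)^{3/4}
      \leq\frac{2T}{\sqrt\lambda}=\frac{16896}{65536}\,\mu<\frac\mu2.\qedhere
    \end{equation*}
  \end{proof}

  Claim~\ref{cl:new} is the assertion of Lemma~\ref{lem:step}.
\end{proof}

\end{document}
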